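\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\title[The threshold regularity for a system of damped wave equations]{The threshold regularity of nonlinearities in a weakly coupled system of semi-linear damped wave equations in all space dimensions}
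\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{26A15, 35A01, 35B44, 35L52}
\keywords{Damped wave equations; Weakly coupled system; Modulus of continuity; Global existence; Blow-up; Lifespan}

\begin{abstract}
We consider two damped wave equations coupled through the nonlinearities $|v|^p\mu_1(|v|)$ and $|u|^q\mu_2(|u|)$, with $(p,q)$ on the critical curve, and determine the moduli of continuity $\mu_1,\mu_2$ for which small data solutions are global. The answer covers every space dimension and the whole curve. For $p<q$ the threshold is the convergence of $\int_0^1\mu_1(s)^q\mu_2(s)\,ds/s$. This improves the existence theorem of Dao and Reissig and shows that their blow-up condition has to be corrected. When the integral diverges, the fate of small localized data is decided by the sign of a single mass. For $p=q$ the threshold is the global solvability of an explicit system of ordinary differential equations, and no integral of a pointwise function of the two moduli can replace it. We also obtain two-sided lifespan estimates.
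\end{abstract}

\maketitle

\section{Introduction}
The small data theory of the semi-linear damped wave equation
\[
u_{tt}-\Delta u+u_t=|u|^p,\qquad x\in\R^n,\ t\ge0,
\]
is governed by the Fujita exponent $1+2/n$. Todorova and Yordanov \cite{TY} proved global existence above this exponent and blow-up below it, and Zhang \cite{Zhang} showed that the exponent itself belongs to the blow-up range. Ebert, Girardi and Reissig \cite{EGR} refined the scale of powers by considering $|u|^{1+2/n}\mu(|u|)$ with a modulus of continuity $\mu$. They identified the Dini condition $\int_0^1\mu(s)\,ds/s<\infty$ as the threshold. Their existence result for $n\le2$ was extended to $n\le4$ in \cite{TangDuong}, and the lifespan was studied in \cite{ChenGirardi}.

For two equations coupled through $|v|^p$ and $|u|^q$, where $1<p\le q$, the role of the Fujita exponent is played by the curve
\begin{equation}\label{curve}
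\frac{q+1}{pq-1}=\frac n2 .
\end{equation}
This was proved in \cite{Narazaki,SunWang} for $n\le3$ and in \cite{NW} for general $n$. The same curve had been found for the heat system by Escobedo and Herrero \cite{EH}. The present paper deals with the refined problem
\begin{equation}\label{system}
\begin{cases}
u_{tt}-\Delta u+u_t=F_1:=|v|^{p}\mu_1(|v|), & x\in\R^n,\ t\ge0,\\
v_{tt}-\Delta v+v_t=F_2:=|u|^{q}\mu_2(|u|), & x\in\R^n,\ t\ge0,\\
(u,u_t,v,v_t)(0,x)=(u_0,u_1,v_0,v_1)(x), & x\in\R^n,
\end{cases}
\end{equation}
where $1<p\le q$ always satisfy \eqref{curve}. It was introduced by Dao and Reissig \cite{DR}. For $p<q$ and $n=1,2$ they obtained global small data solutions under the condition
\begin{equation}\label{old}
\int_0^1\big(\mu_1(s)^q\mu_2(s)\big)^{\frac1{q+1}}\,\frac{ds}s<\infty ,
\end{equation}
and their Theorem 1.2 asserts blow-up whenever this integral diverges. The same threshold appears in the recent work of Tang, Dao and Cung \cite{TDC}, which includes the case $p=q$, structural damping and lifespan estimates. There, too, the existence results require $n\le2$.

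We show that \eqref{old} is not the threshold, and we find the correct one. The following formal computation indicates what to expect for $p<q$. Suppose that $v$ behaves like $M(t)$ times the heat kernel. Then $u$ is driven by its source, and has size $t^{1-np/2}\mu_1M^p$ in the region $|x|\lesssim\sqrt t$. Integration of the second equation gives $tM'\approx\mu_1^q\mu_2M^{pq}$, where the moduli are evaluated at negative powers of $t$. So the root of order $q+1$ in \eqref{old} should be absent. The exponent $pq-1$ produced by this equation also occurs in the optimal singularities found by Fujishima and Ishige \cite{FI} for the parabolic system with pure powers. For $p=q$ the masses of both components evolve on the time scale $\log t$, and one is led to a system of two ordinary differential equations.

Our existence proof measures solutions on unit cubes, which separates local regularity from decay. It needs no $L^\infty$ bound and therefore works in every dimension. The blow-up proof starts from the test function method used in \cite{DR,EGR}, and analyses the resulting differential inequalities in a different way. It needs no convexity or differentiability of the nonlinearities.
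\medskip

\textbf{Notations}
\begin{itemize}[leftmargin=*]
\item The letters $C,c$ denote positive constants that may change from line to line. We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ for $f\lesssim g\lesssim f$. We put $\jb t:=1+t$ and
\[
\sigma:=\frac{q-p}{pq-1}\in[0,1),\qquad M_1:=\int_{\R^n}(u_0+u_1)\,dx,\qquad M_2:=\int_{\R^n}(v_0+v_1)\,dx .
\]
\item Let $Q_\nu:=\nu+[0,1)^n$ for $\nu\in\Z^n$. For a fixed $\theta\in\{0,1\}$ we use the amalgam norms (see \cite{FS})
\[
\|h\|_{r,b;t}:=\Big\|\big(w_t(\nu)\|h\|_{L^r(Q_\nu)}\big)_{\nu\in\Z^n}\Big\|_{\ell^b},\qquad w_t(x):=\big(1+|x|\jb t^{-1/2}\big)^\theta .
\]
They are nondecreasing in $r$ and nonincreasing in $b$. The value $\theta=1$ is needed only for Theorem \ref{thm:negative}.
\item Let $m:=2$ if $n\le2$ and $m:=p$ if $n\ge3$, so that $m\le 2$. We set
\[
\|(h_0,h_1)\|_\theta:=\big\||h_0|+|h_1|\big\|_{1,1;0}+\big\||h_0|+|\nabla h_0|+|h_1|\big\|_{2,m;0}.
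\]
The data space $\cA_\theta$ is normed by $\|(u_0,u_1)\|_\theta+\|(v_0,v_1)\|_\theta$. For $n\le2$ we simply have $\cA_0=\big((L^1\cap H^1)\times(L^1\cap L^2)\big)^2$. For every $n$, the space $\cA_\theta$ contains the energy space with weight $(1+|x|)^k$ if $k>n/2+\theta$.
\end{itemize}
\medskip

\textbf{Main results}\medskip

Throughout the paper, $\mu_1,\mu_2:[0,\infty)\to[0,\infty)$ are continuous, nondecreasing and positive on $(0,\infty)$. For the existence results we also assume that, for $j=1,2$ and some $\kappa>0$,
\begin{equation}\label{reg}
s^{-\kappa}\mu_j(s)\ \text{ is nonincreasing, and }\ \mu_j\text{ is bounded if }n\ge3 .
\end{equation}
The first requirement is the condition $s\mu_j'(s)\lesssim\mu_j(s)$ of \cite{DR}, and every concave modulus satisfies it with $\kappa=1$. The second one concerns only large values of $s$.

We call $(u,v)$ a \emph{weak solution} on $[0,T)$ if $u,v,F_1,F_2\in L^1_{\rm loc}([0,T)\times\R^n)$, if
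\begin{equation}\label{weak}
\iint F_1\phi\,dxdt+\int\big((u_0+u_1)\phi(0,\cdot)-u_0\phi_t(0,\cdot)\big)dx=\iint u\,(\phi_{tt}-\Delta\phi-\phi_t)\,dxdt
\end{equation}
for all $\phi\in\cC_0^\infty([0,T)\times\R^n)$, and if the corresponding identity holds for $v$. Under \eqref{reg}, data in $\cA_0$ generate a unique maximal mild solution (Lemma \ref{lem:local}). It is a weak solution, and
\begin{equation}\label{class}
(u,v)\in\cC\big([0,T),H^1\times H^{s_0}\big),\qquad s_0:=1\ \text{ if }n\le2,\qquad s_0:=1-\sigma/p\ \text{ if }n\ge3 .
\end{equation}
We write $T_\e$ for the lifespan of this solution when fixed data are multiplied by $\e>0$.

We say that $(\mu_1,\mu_2)$ satisfies \emph{condition} (G) if either $p<q$ and
\begin{equation}\label{new}
\int_0^1\mu_1(s)^q\mu_2(s)\,\frac{ds}s<\infty ,
\end{equation}
or $p=q$ and the system
\begin{equation}\label{ode}
X'(z)=\mu_1(e^{-z})\,Y(z)^p,\qquad Y'(z)=\mu_2(e^{-z})\,X(z)^p
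\end{equation}
has a solution on $[0,\infty)$ with $X,Y>0$.

\begin{theorem}[\textbf{Global existence}]\label{thm:global}
Let $n\ge1$, and assume \eqref{reg} and {\rm(G)}. If the norm $\e$ of the data in $\cA_0$ is sufficiently small, then the solution of \eqref{system} is global. If $p<q$, then for some $\delta>0$
\begin{equation}\label{decay}
\|u(t,\cdot)\|_{L^2}\lesssim\e\jb t^{-\frac n4+\sigma}\mu_1\big(\jb t^{-\delta}\big),\qquad \|v(t,\cdot)\|_{L^2}\lesssim\e\jb t^{-\frac n4}.
\end{equation}
If $p=q$ and $(X,Y)$ is a fixed solution as in {\rm(G)}, then
\[
\|u(t,\cdot)\|_{L^2}\lesssim\e\jb t^{-\frac n4}X(\log\jb t),\qquad \|v(t,\cdot)\|_{L^2}\lesssim\e\jb t^{-\frac n4}Y(\log\jb t).
\]
\end{theorem}

\begin{remark}
Condition \eqref{old} implies \eqref{new}, because the moduli are bounded on $[0,1]$. For $n\ge3$ the curve \eqref{curve} contains all $q$ with $1+2/n\le q<(n+2)/(n-2)$. All of them are covered, without the restriction $q\le n/(n-2)$. For $n\le2$, gradient and $L^\infty$ estimates as in \cite{DR} are derived in Remark \ref{rem:low}.
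\end{remark}

\begin{theorem}[\textbf{Blow-up}]\label{thm:blowup}
Let $n\ge1$ and suppose that {\rm(G)} fails. Let $u_0,u_1,v_0,v_1\in L^1$ be not all zero. Assume $M_2\ge0$, and in the case $p=q$ assume also $M_1\ge0$. Then \eqref{system} has no global weak solution.
\end{theorem}

\begin{example}\label{ex:log}
Let $p<q$, and let $\mu_j(s)=(\log\frac1s)^{-\alpha_j}$ near $s=0$, with $\alpha_j>0$, continued by a constant. Then
\[
\text{(G)}\iff q\alpha_1+\alpha_2>1,\qquad\text{whereas}\qquad\eqref{old}\iff q\alpha_1+\alpha_2>q+1 .
\]
In the range $1<q\alpha_1+\alpha_2\le q+1$ the moduli satisfy all hypotheses of \cite[Theorem 1.2]{DR}, and yet all small solutions are global. One instance is $n=1$, $(p,q)=(5/2,6)$, $\alpha_1=\alpha_2=1$, where neither modulus satisfies the Dini condition. Hence that theorem does not hold as stated, nor does the blow-up theorem of \cite{TDC} in the case of classical damping. The step responsible is identified in Remark \ref{rem:gap}.
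\end{example}

For $p<q$ the sign condition in Theorem \ref{thm:blowup} is optimal.

\begin{theorem}[\textbf{Negative mass}]\label{thm:negative}
Let $n\ge1$ and $p<q$, and assume \eqref{reg}. For data in $\cA_1$ with $M_2<0$ we have $T_\e=\infty$ for all sufficiently small $\e$, whether or not {\rm(G)} holds.
\end{theorem}

Thus, for $p<q$ and any nonzero data in $\cA_1$, there is a complete alternative. If \eqref{new} holds or $M_2<0$, then $T_\e=\infty$ for all small $\e$. Otherwise $T_\e<\infty$ for every $\e>0$.

To describe the lifespan we define $Z(\e)\in(0,\infty]$ as follows. For $p<q$ let
\[
Z(\e):=\sup\Big\{z\ge0:\ \int_{e^{-z}}^1\mu_1(s)^q\mu_2(s)\,\frac{ds}s\le\e^{-(pq-1)}\Big\}.
\]
For $p=q$ let $Z(\e)$ be the lifespan of the solution $(X_\e,Y_\e)$ of \eqref{ode} with $X_\e(0)=Y_\e(0)=\e$.

\begin{theorem}[\textbf{Lifespan}]\label{thm:life}
Let $n\ge1$, assume \eqref{reg}, and suppose that {\rm(G)} fails. Fix data in $\cA_0$ with $M_2>0$, and with $M_1>0$ if $p=q$. Then there are $C,c>0$ such that, for all small $\e$,
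\[
Z(C\e)\le\log T_\e\le Z(c\e).
\]
\end{theorem}

In Example \ref{ex:log} with $q\alpha_1+\alpha_2<1$ this gives $\log T_\e\approx\e^{-(pq-1)/(1-q\alpha_1-\alpha_2)}$. The reader should note that for $p<q$ our lower bound exceeds the upper bounds stated in \cite{TDC} and, for constant $\mu_j$, in \cite{ChenDao}. Those bounds follow the approach of \cite{DR}.

The last result explains how far (G) can be expressed by an integral when $p=q$.

\begin{theorem}[\textbf{The case $p=q$}]\label{thm:diag}
Let $p=q=1+2/n$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item Condition {\rm(G)} follows from
\begin{equation}\label{iter}
\int_0^1\mu_2(s)\Big(\int_s^1\mu_1(r)\,\frac{dr}r\Big)^p\,\frac{ds}s<\infty .
\end{equation}
If $\mu_1/\mu_2$ is nonincreasing near $0$, then {\rm(G)} is equivalent to \eqref{iter}. The same statements hold with the indices interchanged.
\item There are bounded concave moduli of continuity that satisfy {\rm(G)} although both of them violate the Dini condition.
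\item There is no Borel function $\Theta\ge0$ such that {\rm(G)} is equivalent to $\int_0^1\Theta\big(s,\mu_1(s),\mu_2(s)\big)\,ds<\infty$ for all pairs satisfying \eqref{reg} and $\mu_1(0)=\mu_2(0)=0$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $p=q$. For the moduli of Example \ref{ex:log} with $\alpha_1\le\alpha_2$, part (i) gives the threshold $p\alpha_1+\alpha_2>p+1$, which agrees with \eqref{old}. The two conditions differ on the next logarithmic scale. The pair
\[
\mu_1(s)=\Big(\log\frac1s\Big)^{-1/2},\qquad\mu_2(s)=\Big(\log\frac1s\Big)^{-1-p/2}\Big(\log\log\frac1s\Big)^{-2}
\]
satisfies \eqref{iter} but not \eqref{old}.
\end{example}

\section{Proofs of main results}
We put $\beta:=n/2$ and $\alpha:=(p+1)/(pq-1)=\beta-\sigma$. By \eqref{curve},
\begin{equation}\label{ident}
p\beta=\alpha+1,\qquad q\alpha=\beta+1,\qquad\beta(p-1)=1-\sigma,\qquad\beta(q-1)=1+q\sigma .
\end{equation}
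For $z\ge0$ let
\[
a_j(z):=\mu_j(e^{-z}),\qquad W(z):=\int_0^za_1(\zeta)^qa_2(\zeta)\,d\zeta .
\]
The functions $a_j$ are positive and nonincreasing. Under \eqref{reg} they satisfy
\begin{equation}\label{alow}
e^{-\kappa z}\lesssim a_j(z).
\end{equation}

For $p=q$ the system \eqref{ode} is cooperative, so the comparison principle applies. That is, let a positive, locally Lipschitz pair satisfy \eqref{ode} with ``$\ge$'' on an interval; we call it a supersolution. If it dominates a positive solution at the left endpoint, then that solution exists and is dominated on the whole interval. Since the $a_j$ are bounded, we also have
\begin{equation}\label{short}
X_\e,Y_\e\le2\e\quad\text{on }[0,c\e^{1-p}].
\end{equation}
Consequently, both for $p<q$ and for $p=q$, we have $Z(\e)\gtrsim\e^{1-p}$ for small $\e$, and (G) holds if and only if $Z(\e)=\infty$ for all small $\e$.

\subsection{Global existence}
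Condition \eqref{reg} is assumed in this subsection. Let $K(t)h$ be the solution of the linear damped wave equation with data $(0,h)$. The solution with data $(h_0,h_1)$ is then
\[
S(t)(h_0,h_1):=K(t)(h_0+h_1)+\partial_tK(t)h_0 .
\]
The first lemma combines the usual frequency decomposition (see \cite{IIOW,Matsumura}) with the finite speed of propagation.

\begin{lemma}\label{lem:linear}
Let $1<r\le2\le\rho<\infty$ with $\frac1r-\frac1\rho<\frac1n$. Let $1\le d\le b\le\infty$ and $0\le\tau\le t$. Then
\begin{align}
\|K(t-\tau)h\|_{\rho,b;t}&\lesssim\jb{t-\tau}^{-\frac\beta d+\frac\beta b}\|h\|_{r,d;\tau},\label{L1}\\
\|S(t)(h_0,h_1)\|_{\rho,b;t}&\lesssim\jb t^{-\beta+\frac\beta b}\|(h_0,h_1)\|_\theta\qquad(b\ge m).\label{L2}
\end{align}
For $\theta=1$ there is a function $\Gamma(t,x)$ with $\|\Gamma(t)\|_{\infty,b;t}\lesssim\jb t^{-\beta+\beta/b}$ such that
\begin{align}
\Big\|K(t-\tau)h-\Gamma(t)\int h\Big\|_{\rho,b;t}&\lesssim\jb t^{-\beta+\frac\beta b-\frac12}\jb\tau^{\frac12}\|h\|_{r,1;\tau}\qquad(\tau\le t/2),\label{L3}\\
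\Big\|S(t)(h_0,h_1)-\Gamma(t)\int(h_0+h_1)\Big\|_{\rho,b;t}&\lesssim\jb t^{-\beta+\frac\beta b-\frac12}\|(h_0,h_1)\|_1\qquad(b\ge m).\label{L4}
\end{align}
\end{lemma}

\begin{proof}
The symbol of $K(t)$ is
\[
\widehat K(t,\xi)=\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\lambda_+-\lambda_-},\qquad\lambda_\pm=-\tfrac12\pm\sqrt{\tfrac14-|\xi|^2}.
\]
Take a smooth radial cut-off $\chi$ that equals $1$ for $|\xi|\le1/8$ and vanishes for $|\xi|\ge1/4$. We write $K(t)h=\Gamma(t)*h+\cR(t)h$, where convolution with $\Gamma(t)$ has the symbol $\chi\widehat K$.

On the support of $\chi$ the roots $\lambda_\pm$ are smooth and distinct, with $-2|\xi|^2\le\lambda_+\le-|\xi|^2$ and $\lambda_-\le-1/2$. Hence, for $i,l\in\{0,1\}$, each $\xi$-derivative of order $k$ of the symbol of $\partial_t^l\nabla^i\Gamma$ is $O\big(\jb t^{(k-i)/2-l}e^{-\jb t|\xi|^2/2}\big)$. Integration by parts gives, for every $N$,
\begin{equation}\label{kernel}
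|\partial_t^l\nabla^i\Gamma(t,x)|\le C_N\jb t^{-\beta-l-\frac i2}\big(1+|x|\jb t^{-1/2}\big)^{-N}.
\end{equation}
In particular $\|\partial_t^l\nabla^i\Gamma(t)\|_{\infty,b;t}\lesssim\jb t^{-\beta+\beta/b-l-i/2}$. Since $w_t(x)\le w_{t-\tau}(x-y)w_\tau(y)$, Young's inequality on $\Z^n$ yields
\begin{equation}\label{low}
\|\partial_t^l\Gamma(t-\tau)*h\|_{\infty,b;t}\lesssim\jb{t-\tau}^{-\frac\beta d+\frac\beta b-l}\|h\|_{1,d;\tau}.
\end{equation}

For $|\xi|\ge1/8$ we have $(1+|\xi|)|\widehat K|+|\partial_t\widehat K|\lesssim e^{-ct}$. Put $s=n(\frac1r-\frac12)$. The embeddings $L^r\subset H^{-s}$ and $H^1\subset H^{1-s}\subset L^\rho$ give
\begin{equation}\label{high}
\|\cR(t)h\|_{L^\rho}\lesssim e^{-ct}\|h\|_{L^r},\qquad\|\partial_t\cR(t)h\|_{L^\rho}\lesssim e^{-ct}\|h\|_{H^1}.
\end{equation}
Let $h$ be supported in the ball of radius $2\sqrt n$ around $\nu'\in\Z^n$. We claim that
\[
\|\cR(t)h\|_{L^\rho(Q_\nu)}\le C_N\jb t^{-N}(1+|\nu-\nu'|)^{-N}\|h\|_{L^r}.
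\]
For $|\nu-\nu'|\le t+4\sqrt n$ this follows from \eqref{high}. Otherwise $K(t)h$ vanishes on $Q_\nu$, so $\cR(t)h=-\Gamma(t)*h$ there. The claim then follows from \eqref{kernel} with $4N$ in place of $N$, because $|\nu-\nu'|\ge\jb t$. The same argument applies to $\partial_t\cR(t)h$, with $\|h\|_{H^1}$ on the right. Using a periodic smooth partition of unity and Young's inequality, we obtain for every $N$
\begin{equation}\label{rem}
\|\cR(t-\tau)h\|_{\rho,b;t}\lesssim\jb{t-\tau}^{-N}\|h\|_{r,b;\tau},\qquad
\|\partial_t\cR(t)h\|_{\rho,b;t}\lesssim\jb t^{-N}\big\||h|+|\nabla h|\big\|_{2,b;0}.
\end{equation}
Estimates \eqref{low} and \eqref{rem} imply \eqref{L1} and \eqref{L2}.

Finally, let $\theta=1$ and $\tau\le t/2$. Then
\[
\|\Gamma(t-\tau,\cdot-y)-\Gamma(t,\cdot)\|_{\infty,b;t}\lesssim\jb t^{-\beta+\frac\beta b-\frac12}\big(|y|+\sqrt\tau\big)\le\jb t^{-\beta+\frac\beta b-\frac12}\jb\tau^{\frac12}w_\tau(y).
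\]
For $|y|\le\jb t^{1/2}$ this follows from \eqref{kernel} and the mean value theorem. For $|y|>\jb t^{1/2}$ we estimate the two terms separately and use $w_t(y)\le2|y|\jb t^{-1/2}$. We integrate against $|h(y)|$ and add \eqref{rem} to get \eqref{L3}. The case $\tau=0$, together with \eqref{rem} and \eqref{low} for $l=1$, gives \eqref{L4}.
\end{proof}

We now choose the local exponents:
\[
r_1:=2,\qquad r_2:=\begin{cases}2&\text{if }n\le2,\\ \frac{2np}{n+2}&\text{if }n\ge3,\end{cases}\qquad\rho_1:=(q+\eta)r_2,\qquad\rho_2:=(p+\eta)r_1 .
\]
Here $\eta:=\kappa$ if $n\le2$, and $\eta>0$ is small if $n\ge3$. Since $1<p\le1+2/n\le q$, we have $1<r_j\le2<\rho_j<\infty$. Moreover $\frac1{r_j}-\frac1{\rho_j}<\frac1n$ for $j=1,2$. This is obvious for $n\le2$. For $n\ge3$ and $\eta=0$, both differences equal $\frac1{np}$ by \eqref{curve}, so the inequality holds for small $\eta$. Thus Lemma \ref{lem:linear} applies to both pairs $(r_j,\rho_j)$. In every dimension, \eqref{reg} gives $\mu_j(s)\lesssim1+s^\eta$.

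\begin{lemma}\label{lem:local}
Let $\cE_j$ be the Banach space with norm $\|\cdot\|_{\rho_j,m;0}$. For data in $\cA_\theta$ the equations
\[
u(t)=S(t)(u_0,u_1)+\int_0^tK(t-\tau)F_1(\tau)\,d\tau,\qquad v(t)=S(t)(v_0,v_1)+\int_0^tK(t-\tau)F_2(\tau)\,d\tau
\]
have a unique maximal solution $(u,v)\in\cC([0,T),\cE_1\times\cE_2)$, which we call the mild solution. If $T<\infty$, it is unbounded in $\cE_1\times\cE_2$. It is a weak solution and satisfies \eqref{class}.
\end{lemma}

\begin{proof}
Let $f(s)=s^p\mu_1(s)$. For $0\le s'<s$, condition \eqref{reg} gives
\begin{equation}\label{lip}
0\le f(s)-f(s')\le f(s)\big(1-(s'/s)^{p+\kappa}\big)\lesssim(s^{p-1}+s^{p-1+\eta})(s-s').
\end{equation}
By H\"older's inequality on each cube, the map $v\mapsto F_1$ is Lipschitz from bounded subsets of $\cE_2$ into the space with norm $\|\cdot\|_{r_1,m;0}$. The same holds for $u\mapsto F_2$, with $\cE_1$ and $r_2$. The operators in \eqref{L1} and \eqref{L2}, with $d=b=m$, are strongly continuous in time because $\cC_0^\infty$ is dense. The contraction principle for Volterra equations now gives existence and uniqueness. If the solution is bounded on a finite interval $[0,T)$, then so are the sources. It then extends continuously to $T$, and beyond $T$ by another contraction.

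Since $m\le r_j$, we have $F_1\in\cC([0,T),L^2)$ and $F_2\in\cC([0,T),L^{r_2})$. Moreover $L^{r_2}\subset H^{s_0-1}$, because $n(\frac1{r_2}-\frac12)=\sigma/p$ for $n\ge3$. The remaining assertions follow from the linear theory in Sobolev spaces.
\end{proof}

For $n\le2$ and $\theta=0$ we have $H^1\subset\cE_j$, so uniqueness holds in $\cC([0,T),H^1\times H^1)$. A mild solution for $\theta=1$ is also a mild solution for $\theta=0$.

We measure the solution in the variable $z=\log\jb t$ by the continuous functions
\[
U(z):=\max_{b\in\{m,\infty\}}\jb t^{\alpha-\frac\beta b}\|u(t)\|_{\rho_1,b;t},\qquad V(z):=\max_{b\in\{m,\infty\}}\jb t^{\beta-\frac\beta b}\|v(t)\|_{\rho_2,b;t}.
\]
By interpolation they control the same expressions for all $b\in[m,\infty]$.

\begin{lemma}\label{lem:apriori}
There are $C_0,\delta_0>0$ with the following property. Let the data have norm at most $\e$ in $\cA_\theta$. Then $U(0),V(0)\le C_0\e$. If $U(z),V(z)\le e^{\alpha z/2}$ on $[0,z_*]$, then on this interval
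\begin{align}
U(z)&\le C_0\e e^{-\sigma z}+C_0\int_0^ze^{-\frac\sigma2(z-\zeta)}a_1(\delta_0\zeta)V(\zeta)^p\,d\zeta,\label{U}\\
V(z)&\le C_0\e+C_0\int_0^za_2(\delta_0\zeta)U(\zeta)^q\,d\zeta.\label{V}
\end{align}
If in addition $\theta=1$, then $M(z):=M_2+\int_0^t\int_{\R^n}F_2\,dxd\tau$ satisfies $0\le M'\le C_0U^q$ almost everywhere, and
\begin{equation}\label{VM}
V(z)\le C_0|M(z)|+C_0\e e^{-z/2}+C_0\int_0^ze^{-\frac12(z-\zeta)}U(\zeta)^q\,d\zeta .
\end{equation}
\end{lemma}

\begin{proof}
The bound at $z=0$ and the terms containing $\e$ in \eqref{U} and \eqref{V} come from \eqref{L2}. Let $\zeta=\log\jb\tau$ and $\lambda=\jb\tau^{-\alpha/4}$. Distinguishing $s\le\lambda$ from $s>\lambda$, we see that
\[
\mu_j(s)\le\mu_j(\lambda)+C(s/\lambda)^\eta\qquad\text{for all }s\ge0 .
\]
By hypothesis, $\|u(\tau)\|_{L^{\rho_1}(Q_\nu)}$ and $\|v(\tau)\|_{L^{\rho_2}(Q_\nu)}$ are at most $\lambda^2$. Therefore
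\[
\|F_1(\tau)\|_{L^{r_1}(Q_\nu)}\lesssim\big(\mu_1(\lambda)+\lambda^\eta\big)\|v(\tau)\|^p_{L^{\rho_2}(Q_\nu)},
\]
and similarly for $F_2$. By \eqref{alow}, $\mu_j(\lambda)+\lambda^\eta\lesssim a_j(\delta_0\zeta)$ with $\delta_0:=\frac\alpha4\min\{1,\eta/\kappa\}$. We take $\ell^d$ norms over the cubes and use \eqref{ident}, $w_\tau\ge1$ and $q\ge m$. This gives
\begin{align}
\|F_1(\tau)\|_{r_1,d;\tau}&\lesssim a_1(\delta_0\zeta)V(\zeta)^p\jb\tau^{-1-\alpha+\frac\beta d}&&\text{for }d\ge d_0:=\max\{1,m/p\},\label{F1}\\
\|F_2(\tau)\|_{r_2,d;\tau}&\lesssim a_2(\delta_0\zeta)U(\zeta)^q\jb\tau^{-1-\beta+\frac\beta d}&&\text{for }d\ge1 .\label{F2}
\end{align}
If $n\ne2$, then $d_0=1$ (note that $p>2$ for $n=1$), and $\beta/d_0-\alpha=\sigma$. If $n=2$, then $d_0=2/p$ and $\alpha=p-1$, so $\beta/d_0-\alpha=\sigma/2$.

Let $b\in\{m,\infty\}$. We apply \eqref{L1} and \eqref{F1} with $d=d_0$ for $\tau\le t/2$, and with $d=b$ for $\tau\ge t/2$. In both ranges,
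\[
\jb t^{\alpha-\frac\beta b}\|K(t-\tau)F_1(\tau)\|_{\rho_1,b;t}\lesssim\Big(\frac{\jb\tau}{\jb t}\Big)^{\sigma/2}\frac{a_1(\delta_0\zeta)V(\zeta)^p}{\jb\tau}.
\]
Since $d\zeta=d\tau/\jb\tau$, this proves \eqref{U}. Estimate \eqref{V} follows in the same way from \eqref{F2}, with $d=1$ and $d=b$.

The bound for $M'$ is \eqref{F2} with $d=1$. For \eqref{VM} we subtract $\Gamma(t)M(z)$ from the integral equation for $v$. We use \eqref{L4} for the data and \eqref{L3} for $\tau\le t/2$. For $\tau\ge t/2$ we have $e^{-(z-\zeta)/2}\approx1$, and we estimate $K(t-\tau)F_2(\tau)$ and $\Gamma(t)\int F_2(\tau)\,dx$ separately, by \eqref{F2} with $d=b$ and $d=1$.
\end{proof}

The next lemma is used for both existence and blow-up. It holds for arbitrary $p,q>1$, so the roles of $X$ and $Y$ may be interchanged.

\begin{lemma}\label{lem:ode}
Let $A_1,A_2,L>0$. Let $X,Y$ be positive $\cC^1$ functions on $[z,z+L]$ with $X'\ge A_1Y^p$ and $Y'\ge A_2X^q$. Then, with $c=c(p,q)>0$,
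\[
Y(z)^{1-pq}-Y(z+L)^{1-pq}\ge c\,L^{q+1}A_1^qA_2 .
\]
\end{lemma}

\begin{proof}
Put $A=A_1^qA_2$. If $[\zeta,\zeta+2h]\subset[z,z+L]$, then $X(\zeta+h)\ge hA_1Y(\zeta)^p$, and hence
\begin{equation}\label{step}
Y(\zeta+2h)\ge Y(\zeta)+h^{q+1}AY(\zeta)^{pq}.
\end{equation}
Let $h_k=\big(A(2^kY(z))^{pq-1}\big)^{-1/(q+1)}$. If $2\sum_{k\ge0}h_k\le L$, then \eqref{step} would give $Y(z+L)\ge2^kY(z)$ for every $k$, which is impossible. So $L\lesssim h_0$. This means that $y:=(L/2)^{q+1}AY(z)^{pq-1}$ is bounded in terms of $p$ and $q$, and therefore $1-(1+y)^{1-pq}\ge cy$. The assertion follows, since \eqref{step} with $h=L/2$ gives $Y(z+L)\ge(1+y)Y(z)$.
\end{proof}

\begin{proposition}\label{prop:lower}
There is $C>0$ such that, if $\e$ is small and the data have norm at most $\e$ in $\cA_0$, then the lifespan $T$ satisfies $\log(1+T)\ge2Z(C\e)$.
\end{proposition}

\begin{proof}
We use a continuity argument on intervals $[0,z_*]$ with $z_*<\log(1+T)$.
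\smallskip

\noindent\textbf{Case 1: $p<q$.} Let $\delta=\min\{\delta_0/2,\sigma/(4\kappa),1/2\}$ and let $C_1$ be a large constant. Suppose that $\delta z_*\le Z(C_1\e)$ and that $U,V\le2C_0\e$ on $[0,z_*]$. For small $\e$, Lemma \ref{lem:apriori} applies. We split the integral in \eqref{U} at $z/2$ and use \eqref{alow}:
\begin{equation}\label{gain}
U(z)\le C_0\e e^{-\sigma z}+C\e^p\big(e^{-\sigma z/4}+a_1(\delta_0z/2)\big)\le C_0\e e^{-\sigma z}+C\e^pa_1(\delta z).
\end{equation}
Inserting this into \eqref{V}, we get
\[
V(z)\le C_0\e+C\e^q+C\e^{pq}W(\delta z)\le C_0\e+C\e^q+CC_1^{1-pq}\e ,
\]
with $C$ independent of $C_1$. If $C_1$ is large and $\e$ is small, it follows that $U,V\le\frac32C_0\e$ on $[0,z_*]$. By continuity, these bounds hold as long as the solution exists and $\delta z\le Z(C_1\e)$. Lemma \ref{lem:local} then gives $\delta\log(1+T)\ge Z(C_1\e)$.
\smallskip

\noindent\textbf{Case 2: $p=q$.} Lemma \ref{lem:ode} on $[z,z+1]$, together with \eqref{alow}, shows that for every $\e'>0$
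\[
X_{\e'}(z),\,Y_{\e'}(z)\le C_1e^{\kappa z/(p-1)}\qquad\text{if }0\le z<Z(\e')-1,
\]
with $C_1$ independent of $\e'$. Put $\delta=\min\{\delta_0,\alpha(p-1)/(2\kappa),1/4\}$. Choose $\vartheta>0$ with $\vartheta C_1\le1$ and $C_0\vartheta^{p-1}\le\delta/4$, and let $\e'=4C_0\e/\vartheta$. Suppose that $\delta z_*<Z(\e')-1$ and that
\begin{equation}\label{boot}
U(z)\le\vartheta X_{\e'}(\delta z),\qquad V(z)\le\vartheta Y_{\e'}(\delta z)
\end{equation}
on $[0,z_*]$. These inequalities are strict at $z=0$, and they imply $U,V\le e^{\alpha z/2}$. By \eqref{U} and \eqref{ode},
\[
U(z)\le C_0\e+C_0\vartheta^p\int_0^za_1(\delta\zeta)Y_{\e'}(\delta\zeta)^p\,d\zeta\le\frac{\vartheta\e'}4+\frac{C_0\vartheta^p}\delta X_{\e'}(\delta z)\le\frac\vartheta2X_{\e'}(\delta z).
\]
In the same way $V(z)\le\frac\vartheta2Y_{\e'}(\delta z)$. So \eqref{boot} persists, and for small $\e$ we obtain
\[
\log(1+T)\ge4\big(Z(\e')-1\big)\ge2Z(\e').\qedhere
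\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By (G) we have $Z(C\e)=\infty$ for small $\e$, so $T=\infty$ by Proposition \ref{prop:lower}. Since $m\le2\le\rho_j$,
\[
\|u(t)\|_{L^2}\le\jb t^{-\frac n4+\sigma}U(z),\qquad\|v(t)\|_{L^2}\le\jb t^{-\frac n4}V(z).
\]
For $p<q$, \eqref{decay} follows from \eqref{gain}, \eqref{alow} and $V\le2C_0\e$. For $p=q$ and small $\e'$, the pair $\e'(X,Y)/\min\{X(0),Y(0)\}$ is a supersolution of \eqref{ode} which dominates $(X_{\e'},Y_{\e'})$. The stated estimates then follow from \eqref{boot}.
\end{proof}

In the next proof we compare the solution with its slowly decreasing mass. This idea is familiar from the scalar equation with critical absorption, see \cite{HKN}.

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Take $\theta=1$, apply Lemma \ref{lem:apriori} to the data multiplied by $\e$, and put $D:=-M$. Then $D$ is nonincreasing and $D(0)=\e|M_2|$. There is a constant $C_2$, depending on the data but not on $\e$, such that, as long as $U,V\le1$, we have $D'\ge-C_2U^q$ and
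\begin{align*}
U(z)&\le C_2D(0)e^{-\sigma z}+C_2\int_0^ze^{-\frac\sigma2(z-\zeta)}V(\zeta)^p\,d\zeta,\\
V(z)&\le C_2|D(z)|+C_2D(0)e^{-z/2}+C_2\int_0^ze^{-\frac12(z-\zeta)}U(\zeta)^q\,d\zeta .
\end{align*}
Suppose that $U,V\le3C_2D$ on $[0,z_*]$; this holds strictly at $z=0$. For small $\e$ we then have $U,V\le1$ and $D'\ge-C\e^{q-1}D\ge-\frac\sigma4D$. Hence $D>0$, and $D(\zeta)\le e^{\sigma(z-\zeta)/4}D(z)$ for $\zeta\le z\le z_*$. Since $0<\sigma<1$, the two inequalities above give
\[
U\le(C_2+C\e^{p-1})D,\qquad V\le(2C_2+C\e^{q-1})D .
\]
For small $\e$ this strictly improves the assumed bounds. So $U,V\le3C_2D(0)$ on the whole interval of existence, and Lemma \ref{lem:local} shows that the solution is global.
\end{proof}

\begin{remark}\label{rem:low}
Let $n\le2$ and $p<q$ in Theorem \ref{thm:global}. By \eqref{kernel} and Plancherel's theorem,
\[
\|\nabla K(t)h\|_{L^2}\lesssim\jb t^{-\frac12-\frac\beta d+\frac\beta2}\|h\|_{2,d;0}\quad(1\le d\le2),\qquad\|\nabla S(t)(h_0,h_1)\|_{L^2}\lesssim\jb t^{-\frac12-\frac\beta2}\|(h_0,h_1)\|_0 .
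\]
We insert \eqref{F1} and \eqref{F2} and split the integrals at $t/2$ as before. This gives \eqref{decay} for $\nabla u$ and $\nabla v$, with an additional factor $\jb t^{-1/2}$. For $n=1$, interpolation then yields
\[
\|u(t)\|_{L^\infty}\lesssim\e\jb t^{-\frac n2+\sigma}\mu_1\big(\jb t^{-\delta}\big),\qquad\|v(t)\|_{L^\infty}\lesssim\e\jb t^{-\frac n2}.
\]
These bounds also hold for $n=2$ if, as in \cite{DR}, the data are of size $\e$ in $H^2\times H^1$ as well. Indeed, \eqref{low} already controls the low frequencies in $L^\infty$, and the high frequencies of the linear part decay exponentially in $H^2$. For $1<r\le2$, the Hausdorff--Young inequality shows that $\cR(t)h$ is obtained from $\nabla h$ by an operator from $L^r$ to $L^\infty$ of norm $O(e^{-ct})$. By \eqref{lip}, $|\nabla F_1|$ is bounded by the two terms $|v|^{P-1}|\nabla v|$ with $P\in\{p,p+\eta\}$. For $\frac1r=1-\frac1{2P}$, their $L^r$ norms are at most
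\[
\|v\|_{L^{2P}}^{P-1}\|\nabla v\|_{L^2}\lesssim\e\jb t^{-\alpha-\frac12}.
\]
The corresponding bound for $F_2$ is $\e\jb t^{-\beta-1/2}$. In view of \eqref{alow}, both are sufficient.
\end{remark}

\subsection{Blow-up result}
Condition \eqref{reg} is not used in the proof of Theorem \ref{thm:blowup}. The idea of differentiating with respect to the scale of the test function goes back to Ikeda and Sobajima \cite{IS}. For smooth moduli, inequalities of the form \eqref{IJ} below were derived in \cite{DR}.

\begin{lemma}\label{lem:test}
Let $(u,v)$ be a weak solution on $[0,T)$, $T>1$, with data in $L^1$, and put $\gamma:=1+\beta$. There are nonnegative nondecreasing $\cC^1$ functions $I,J$ on $[0,\log T)$ such that
\begin{equation}\label{IJ}
\begin{aligned}
I'(z)&\ge c\,e^{\sigma z}a_1(\gamma z)\big(J(z)+m_2(z)-C_3e^{-z}\big)_+^p,\\
J'(z)&\ge c\,e^{-q\sigma z}a_2(\gamma z)\big(I(z)+m_1(z)-C_3e^{-z}\big)_+^q .
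\end{aligned}
\end{equation}
The constants $c,C_3$ depend only on $n,p,q$. The functions $m_j$ are bounded on $[0,\infty)$, depend linearly on the data, and tend to $M_j$ as $z\to\infty$. If $T=\infty$ and the data are not all zero, then $I$ and $J$ are positive for large $z$.
\end{lemma}

\begin{proof}
Take $0\le\chi_0\in\cC_0^\infty((1/2,1))$ and an integer $k\ge p/(p-1)$, normalized by $\int\chi_0^k=1$. Put $\psi(y)=\int_y^\infty\chi_0^k$. Then $\psi=1$ for $y\le1/2$, $\psi=0$ for $y\ge1$, and
\[
|\psi'|+|\psi''|\lesssim|\psi'|^{1/p}\lesssim|\psi'|^{1/q}.
\]
For $R=e^z\in[1,T)$ let $\phi_R(t,x)=\psi(y)$ with $y=(t+|x|^2)/R$. Its support has measure $O(R^\gamma)$, and
\[
|(\partial_t^2-\Delta-\partial_t)\phi_R|\lesssim R^{-1}|\psi'(y)|^{1/p}.
\]
Define $I(z)=\iint F_1\phi_R$ and $J(z)=\iint F_2\phi_R$. Let $m_1(z)$ be the data term in \eqref{weak} for $\phi=\phi_R$, and let $m_2(z)$ be the corresponding term for $v$. The properties of $m_j$ follow from dominated convergence. Since $\partial_z\phi_R=y|\psi'(y)|\ge\frac12|\psi'(y)|$, we have $\iint F_2|\psi'(y)|\le2J'(z)$.

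The monotonicity of $\mu_2$ gives the pointwise bound
\[
|u|\le R^{-\gamma}+\big(F_2/\mu_2(R^{-\gamma})\big)^{1/q}.
\]
We insert it into \eqref{weak} and apply H\"older's inequality:
\[
I(z)+m_1(z)\le C_3R^{-1}+CR^{-1+\gamma(1-\frac1q)}\Big(\frac{J'(z)}{a_2(\gamma z)}\Big)^{1/q}.
\]
By \eqref{ident}, $\gamma(q-1)-q=q\sigma$, so this is the second inequality in \eqref{IJ}. The first one follows in the same way from $\gamma(p-1)-p=-\sigma$.

Finally, let $T=\infty$ and $J\equiv0$. Then $u=0$. Testing \eqref{weak} with functions supported in $t>0$ gives $F_1=0$, hence $v=0$. The weak formulation then forces all data to vanish. The case $I\equiv0$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
We first consider a weak solution on $[0,T)$ with any $T\le\infty$. Suppose that $z_0\in[0,\log T)$ and $y_0>0$ satisfy
\begin{equation}\label{start}
J(z_0)+m_2(z)-C_3e^{-z}\ge y_0\qquad\text{for all }z\ge z_0 .
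\end{equation}
If $p=q$, suppose that the same holds for $I$ and $m_1$. Put $Y:=y_0+J-J(z_0)$.
\smallskip

\noindent\textbf{Case 1: $p<q$.} Let $B:=C_3+\sup|m_1|$ and $X:=I-B$. On $[z_0,\log T)$ we have
\begin{equation}\label{XY}
X'\ge c\,e^{\sigma z}a_1(\gamma z)Y^p,\qquad Y'\ge c\,e^{-q\sigma z}a_2(\gamma z)X_+^q,\qquad Y\ge y_0 .
\end{equation}
The function $h(z):=a_1(\gamma z)^qa_2(\gamma z)$ is nonincreasing, and $h(z)\lesssim a_1(\gamma z)\lesssim1$. Since $X$ is increasing, there is $z_1\in[z_0,\log T]$ such that $X\le0$ on $[z_0,z_1)$ and $X>0$ on $(z_1,\log T)$. As $X\ge-B$, the first inequality in \eqref{XY} gives
\[
\int_{z_0}^{z_1}h(z)\,dz\lesssim By_0^{-p}e^{-\sigma z_0}.
\]
On an interval $[z,z+1]\subset(z_1,\log T)$ we apply Lemma \ref{lem:ode} with
\[
A_1=c\,e^{\sigma z}a_1\big(\gamma(z+1)\big),\qquad A_2=c\,e^{-q\sigma(z+1)}a_2\big(\gamma(z+1)\big).
\]
The factors $e^{\pm q\sigma z}$ cancel in $A_1^qA_2$, and we obtain
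\[
h(z+1)\lesssim Y(z)^{1-pq}-Y(z+1)^{1-pq}.
\]
We sum over $z=z_1+1,z_1+2,\dots$. The right-hand side telescopes, so $\int_{z_1}^{\log T}h\lesssim1+y_0^{1-pq}$. Altogether,
\begin{equation}\label{upper1}
W(\gamma\log T)\lesssim1+z_0+By_0^{-p}e^{-\sigma z_0}+y_0^{1-pq}.
\end{equation}

\noindent\textbf{Case 2: $p=q$.} Let $X:=y_0+I-I(z_0)$. Then $X'\ge c\,a_1(\gamma z)Y^p$ and $Y'\ge c\,a_2(\gamma z)X^p$ on $[z_0,\log T)$. With $\vartheta:=(c/\gamma)^{1/(p-1)}$, the pair $\vartheta(X,Y)(z/\gamma)$ is a supersolution of \eqref{ode} on $[\gamma z_0,\gamma\log T)$. Both of its components equal $\vartheta y_0$ at the left endpoint. By \eqref{short} and comparison,
\begin{equation}\label{upper2}
\gamma\log T\le Z(\e')\qquad\text{whenever }\ 2\e'\le\vartheta y_0\ \text{ and }\ \gamma z_0\le c(\e')^{1-p}.
\end{equation}

Now let $T=\infty$, with data as in the theorem. By the last assertion of Lemma \ref{lem:test} and the sign conditions, the assumptions on $z_0,y_0$ hold for some large $z_0$ and small $y_0$. If $p<q$, then \eqref{upper1} gives $W(\infty)<\infty$. If $p=q$, then \eqref{upper2} gives $Z(\e')=\infty$ for small $\e'$. In both cases (G) holds, which is a contradiction.
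\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:life}]
The lower bound follows from Proposition \ref{prop:lower}, because $\log(1+T)\le2\log T$ for $T\ge2$. In particular $\log T_\e\gtrsim\e^{1-p}$, so the values of $z_0$ chosen below are less than $\log T_\e$. For the data multiplied by $\e$, the function $m_j/\e$ is independent of $\e$ and tends to $M_j$, and $B$ is bounded as $\e\to0$.

If $p<q$, then \eqref{start} holds for small $\e$ with $y_0=\e M_2/4$ and $z_0=(1+p/\sigma)\log(1/\e)$. Estimate \eqref{upper1} gives $W(\log T_\e)\lesssim\e^{1-pq}$, that is, $\log T_\e\le Z(c\e)$.

If $p=q$, we take $y_0=\e\min\{M_1,M_2\}/4$ and $z_0=2\log(1/\e)$, and apply \eqref{upper2} with $\e'=\vartheta y_0/2$.
\end{proof}

\begin{remark}\label{rem:gap}
In \cite{DR} the counterpart of the first inequality in \eqref{XY} is written $G_p'\ge C\theta_1G_q^{p}$. It is multiplied by $G_q'$ and integrated by parts, and the inequality $G_pG_q'\gtrsim\theta_1G_q^{p+1}$ is inferred by keeping only the boundary terms at the upper endpoint. The discarded terms are not negligible: when $G_q$ varies slowly, $\int\theta_1G_q^pG_q'$ can be much smaller than $\theta_1G_q^{p+1}$. This step is the origin of the root in the blow-up condition of \cite{DR}.
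\end{remark}

\subsection{The case $p=q$}
\begin{proof}[Proof of Theorem \ref{thm:diag}]
(i) Let $A(z)=\int_0^za_1$. Condition \eqref{iter} means $\int_0^\infty a_2A^p\,dz<\infty$, and it implies $\int_0^\infty a_2(1+A)^p\,dz<\infty$. Put
\[
X=\e(1+A),\qquad Y=\e+\e^p\int_0^za_2(1+A)^p\,d\zeta .
\]
For small $\e$ we have $Y\le2\e$. Hence $X'=\e a_1\ge a_1Y^p$ and $Y'=a_2X^p$, and (G) follows by comparison.

Conversely, assume (G), and let $a_2/a_1$ be nonincreasing for large $z$. If $A$ is bounded, then \eqref{iter} follows from $a_2\lesssim a_1$. Otherwise we use $y=A(z)\in[0,\infty)$ as the independent variable. The system becomes $dX/dy=Y^p$, $dY/dy=g(y)X^p$, where $g=a_2/a_1$ is nonincreasing for large $y$. For large $k$, Lemma \ref{lem:ode} on $[2^k,2^{k+1}]$ gives
\[
2^{k(p+1)}g(2^{k+1})\lesssim Y(2^k)^{1-p^2}-Y(2^{k+1})^{1-p^2}.
\]
Summation yields $\int_0^\infty y^pg(y)\,dy<\infty$, which is \eqref{iter}.
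\smallskip

Parts (ii) and (iii) use one construction. Let $z_0=0$, $z_1\ge1$ and $z_{k+1}\ge2z_k$. For $k\ge1$ put
\[
g_k(z):=\frac{\min\{1,e^{z_k-z}\}}{z_k},\qquad a_1:=\sum_{k\text{ odd}}g_k,\qquad a_2:=\sum_{k\text{ even}}g_k .
\]
In the variable $s=e^{-z}$ the summands are $\min\{1,e^{z_k}s\}/z_k$. So $\mu_1$ and $\mu_2$ are bounded concave moduli of continuity. Since $1\le\int_0^\infty g_k\le2$, neither of them satisfies the Dini condition. On $\Delta_k:=[z_{k-1},z_k)$ we have $g_k=1/z_k$. Since $e^z/z$ increases for $z\ge1$, the other summands satisfy
\begin{equation}\label{leak}
\omega_k:=\int_{\Delta_k}\sum_{l\ne k}g_l\,dz\le\frac{2z_k}{z_{k+1}}+\frac k{z_{k-1}}\qquad(k\ge2).
\end{equation}

(ii) Take $z_k=\exp(k!)$ for $k\ge1$, and let $P_k=\exp(p^k)$, so that $P_{k-1}^p=P_k$. Define step functions by $(X_*,Y_*)=(P_k,P_{k-1})$ on $\Delta_k$ for odd $k$, and $(X_*,Y_*)=(P_{k-1},P_k)$ on $\Delta_k$ for even $k$. Put
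\[
X=1+\int_0^za_1Y_*^p\,d\zeta,\qquad Y=1+\int_0^za_2X_*^p\,d\zeta .
\]
By \eqref{leak}, $\sum_l\omega_lP_l^p<\infty$. Hence, for $z\in\Delta_k$,
\[
X(z)\le1+\sum_{l\le k,\ l\text{ odd}}P_l+\sum_{l\ge1}\omega_lP_l^p\lesssim X_*(z),
\]
and likewise $Y\lesssim Y_*$. So $X'\ge c\,a_1Y^p$ and $Y'\ge c\,a_2X^p$ almost everywhere. A small multiple of $(X,Y)$ is a global supersolution, and (G) holds.
\smallskip

(iii) Take $z_k=2^{k^2}$ for $k\ge1$. We first show that $(\mu_1,\mu_2)$ violates (G). Suppose that $(X,Y)$ is a positive global solution of \eqref{ode}. For odd $k$, integration over $\Delta_k$ gives
\[
X(z_k)\ge X(z_{k-1})+\tfrac12Y(z_{k-1})^p,
\]
and for even $k$ the same holds with $X$ and $Y$ interchanged. In particular $X,Y\to\infty$. Let $P_k=X(z_k)$ for odd $k$ and $P_k=Y(z_k)$ for even $k$. Then $P_k\to\infty$ and $P_k\ge\frac12P_{k-1}^p$, so $\log P_k\gtrsim p^k$ for large $k$. On the other hand, $a_1,a_2\ge1/z_{k+2}$ on $[z_k,z_k+1]$. Lemma \ref{lem:ode} therefore gives $P_k^{p^2-1}\lesssim z_{k+2}^{p+1}$, that is, $\log P_k\lesssim k^2$. This is a contradiction.

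Next let $\mu_+=\max\{\mu_1,\mu_2\}$ and $\mu_-=\min\{\mu_1,\mu_2\}$. These functions vanish at $0$ and satisfy \eqref{reg} with $\kappa=1$. We have
\[
\int_0^{z_k}\max\{a_1,a_2\}\,dz\le2k+1,\qquad\int_{\Delta_k}\min\{a_1,a_2\}\,dz\le\omega_k,
\]
and $\sum_kk^p\omega_k<\infty$ by \eqref{leak}. By (i), both $(\mu_+,\mu_-)$ and $(\mu_-,\mu_+)$ satisfy (G). For every $s$, the pair $(\mu_1(s),\mu_2(s))$ equals one of these two pairs. So any $\Theta\ge0$ satisfies
\[
\Theta(s,\mu_1,\mu_2)\le\Theta(s,\mu_+,\mu_-)+\Theta(s,\mu_-,\mu_+).
\]
If $\Theta$ characterized (G), the right-hand side would be integrable, and $(\mu_1,\mu_2)$ would satisfy (G). We have just shown that it does not.
\end{proof}

\end{document}
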